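\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\emph{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title[Minimal mass solutions of the 2D cubic ZK equation]{A short proof of the
nonexistence of minimal mass blow-up for the 2D cubic Zakharov-Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Lan and Yuan proved that an $H^1$ solution of
\begin{equation*}
\partial_t\phi+\partial_{x_1}(\Delta\phi+\phi^3)=0,\quad x\in\R^2,
\end{equation*}
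with the mass of the ground state cannot blow up, in finite or in infinite time.
We give a short self-contained proof. It combines Kato's identities with an exact
virial identity whose main term is the conserved energy. It needs no blow-up
profile, no energy-virial Lyapunov functional and no numerical computation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
This note concerns real-valued solutions of the cubic Zakharov-Kuznetsov (ZK)
equation in the plane,
\begin{equation}\label{equ:ZK}
\partial_t\phi+\partial_{x_1}(\Delta\phi+\phi^3)=0,\quad x=(x_1,x_2)\in\R^2.
\end{equation}
The equation is locally well-posed in $H^1(\R^2)$, and its flow preserves
\begin{equation*}
M(\phi)=\int\phi^2\quad\mbox{and}\quad
E(\phi)=\int\Big(\frac12|\nabla\phi|^2-\frac14\phi^4\Big).
\end{equation*}
It is invariant under translations, under $\phi\mapsto-\phi$, under the reversal
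$\phi\mapsto\phi(-t,-x)$, and under the scaling
$\phi\mapsto\lambda\phi(\lambda^3t,\lambda x)$, which does not change the mass.

Let $Q\in H^1(\R^2)$ be the positive radial solution of $-\Delta Q+Q=Q^3$. The sharp
Gagliardo-Nirenberg inequality of Weinstein~\cite{W83} reads
\begin{equation}\label{est:GN}
E(f)\ge\frac12\|\nabla f\|_{L^2}^2\Big(1-\frac{M(f)}{M(Q)}\Big),\quad
\mbox{for any}\ f\in H^1(\R^2).
\end{equation}
Hence blow-up requires $M(\phi)\ge M(Q)$. We study the case of equality.

\begin{definition}
A solution $\phi\in C([0,T);H^1)$ of~\eqref{equ:ZK}, with $0<T\le\infty$, is a
\emph{minimal mass blow-up solution} if $M(\phi)=M(Q)$ and
$\|\nabla\phi(t)\|_{L^2}\to\infty$ as $t\uparrow T$.
\end{definition}

\begin{theorem}[Chen-Lan-Yuan~\cite{CLYmin}]\label{thm:main}
Equation~\eqref{equ:ZK} has no minimal mass blow-up solution.
\end{theorem}

\begin{remark}
The statement is exactly that of~\cite{CLYmin}, and only the proof is new. No decay,
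symmetry or additional regularity is assumed. As in~\cite{CLYmin}, growth of the
gradient along a mere sequence of times is not considered.
\end{remark}

\subsection{Previous results}
Minimal mass blow-up does occur for the mass-critical Schr\"odinger equation, where
it was classified by Merle~\cite{M93}. For the mass-critical generalized Korteweg-de
Vries (gKdV) equation, Martel-Merle~\cite{MMDuke} excluded it for data decaying on the
right, and Martel-Merle-Rapha\"el~\cite{MMR} constructed it in $H^1$.

For~\eqref{equ:ZK}, Farah-Holmer-Roudenko-Yang~\cite{FHRY} proved that negative energy
solutions with mass slightly above $M(Q)$ blow up. The flow near the soliton was then
described by Chen-Lan-Yuan~\cite{CLY} and by Bozgan-Ghoul-Masmoudi-Yang~\cite{BGMY}.
Lan-Yuan~\cite{LY} constructed a minimal mass blow-up solution in $H^{7/9}$, so the
finiteness of the energy is essential in Theorem~\ref{thm:main}.

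The only earlier proof of Theorem~\ref{thm:main} that we know is the one
in~\cite{CLYmin}. It imports from~\cite{CLY} a blow-up profile $Q_b$, refined laws
for the parameters, and the monotonicity of an energy-virial functional. This
monotonicity rests on a spectral property verified numerically in~\cite{FHRY}.
Holmer-Roudenko~\cite{HR} have since reduced the numerical part of that verification,
without removing it. None of these results is used below.

\subsection{Strategy of the proof}
Reverse time, so that the blow-up lies in the past, and normalize $E(\phi)=1$. Start
from a time at which the concentrating soliton has size $\delta\ll1$, and rescale it
to size one. In the frame of the soliton, which has speed $p(s)$, we obtain a solution
$w$ of
\begin{equation}\label{equ:w}
\partial_sw+\partial_1(\Delta w+w^3-pw)=0,\quad M(w)=M(Q),\quad E(w)=\delta^2.
\end{equation}
We follow $w$ for a time of order $\delta^{-2}$ and make three observations.

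First, since $\phi$ has finite energy, the energy that crosses two lines
$y_1=\mathrm{const}$, one on each side of the soliton, is $o(\delta^2)$. The mass that
crosses them is $O(\delta^2)$.

Second, the conservation of $\int w\,\dd y_1$ shows that the size and the transverse
position of the soliton move slowly. They can therefore be frozen on suitable
subintervals.

Third, with $v=w-Q$ and $B=y_1+\partial_1^{-1}(y_2\partial_2+\frac12)$, one has formally
\begin{equation}\label{equ:formal}
\frac12\frac{\dd}{\dd s}\big(w,Bw-\partial_1^{-1}Q\big)
=-3E(w)+\frac14\int v^3(w+Q)-\frac{p-1}{4}\int v^2.
\end{equation}
The last two terms are of cubic order. No quadratic form in $v$ is left whose sign
would have to be checked.

Over a time $\delta^{-2}$, the term $-3E(w)$ has an effect of order one. Once
\eqref{equ:formal} is truncated, only a flux through the two lines can balance it. The
one-dimensional Sobolev inequality in $y_2$ bounds this flux in terms of the product of
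the mass and energy fluxes, and shows that it is $o(1)$. This is the contradiction. The
last step has no counterpart for gKdV.

Several ingredients are borrowed. The weighted identities go back to Kato~\cite{Kato}.
Their use as monotonicity formulas is due to Martel and Merle (see~\cite{M01,MMDuke}),
and was extended to ZK in~\cite{CMPS,FHRY}. Cut-offs that widen in time appear
in~\cite{MMmulti}. The observation that no mass lies ahead of a minimal bubble comes
from~\cite{MMR,CLYmin}, and the control of the scale by the $L^1$-type conservation law
from~\cite{M01,MMDuke,FHRY}. The part of the functional in~\eqref{equ:formal} that is
linear in $v$ is the instability functional of~\cite{BSS,MMinst}, called $J_1$
in~\cite{CLYmin}, up to the choice of the antiderivative. Its transverse quadratic part
recalls the virial identity for the Kadomtsev-Petviashvili equation~\cite{Saut}. We have
not found the combination~\eqref{equ:formal} in the literature.

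\subsection{Notation and conventions}
We write $\partial_1,\partial_2$ for the space derivatives, $(f,g)=\int fg$, and
\begin{equation*}
\Lambda f=f+y\cdot\nabla f,\quad \mathcal L=-\Delta+1-3Q^2,\quad
Q_{\mu,h}(y)=\frac1\mu Q\Big(\frac{y_1}{\mu},\frac{y_2-h}{\mu}\Big).
\end{equation*}
Each derivative of $Q$ is $O(e^{-|y|})$, and
$\|\nabla Q\|_{L^2}^2=M(Q)=\frac12\int Q^4$. Besides~\eqref{est:GN}, we use three
classical facts.

\begin{itemize}
\item[(F1)] \emph{Local theory}~\cite{LP,RV}. By continuous dependence and persistence
of regularity, an $H^1$ solution on a compact time interval is a limit in $C_tH^1$ of
solutions with values in $H^\infty$.
\item[(F2)] \emph{Variational property}~\cite{W86,Kwong}. If $M(f_n)=M(Q)$,
$\|\nabla f_n\|_{L^2}=\|\nabla Q\|_{L^2}$ and $E(f_n)\to0$, then $f_n\to Q$ in $H^1$ up
to signs and translations.
\item[(F3)] \emph{Coercivity}~\cite{W85,Kwong} (see also~\cite[Section 3]{FHR}). If
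$f\in H^1$ is orthogonal to $Q^3$, $\partial_1Q$ and $\partial_2Q$, then
$(\mathcal Lf,f)\gtrsim\|f\|_{H^1}^2$.
\end{itemize}

Implied constants depend only on $Q$ and on the fixed cut-off functions. The symbol
$o(\cdot)$ refers to the limit $\delta\to0$. It may depend on $\phi$, and it is uniform
in time.

\section{Preliminaries}

Assume that Theorem~\ref{thm:main} fails. After reversing time, we have a solution
$\phi$ on $(T,0]$, with $-\infty\le T<0$, such that $M(\phi)=M(Q)$ and
$\|\nabla\phi(t)\|_{L^2}\to\infty$ as $t\downarrow T$.

\subsection{Geometrical decomposition of the flow}
We begin with the standard modulation argument.

\begin{lemma}\label{le:decom}
After a change of sign, a scaling and a time translation, we may assume that
$E(\phi)=1$ and that there are $C^1$ functions $\lambda>0$, $X$, $Y$ on $(T,0]$ for which
\begin{equation*}
\varepsilon(t,y)=\lambda\phi(t,\lambda y_1+X,\lambda y_2+Y)-Q(y)
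\end{equation*}
satisfies
\begin{equation}\label{est:decom}
\|\varepsilon\|_{H^1}+|\lambda^2\dot X-1|+|\lambda^2\dot\lambda|\lesssim\lambda,
\qquad\lambda(t)\to0\ \ \mbox{as}\ t\downarrow T.
\end{equation}
We may also assume that $\sup\lambda$ is smaller than any given absolute constant.
\end{lemma}

\begin{proof}
Rescale $\phi(t)$ so that its gradient has the norm of $\nabla Q$. The rescaled energy
tends to zero as $t\downarrow T$. By (F2), the rescaled function approaches the
translates of $\pm Q$, and by continuity the sign is eventually constant. We take it to
be $+$. The matrix of scalar products of $(\Lambda Q,\partial_1Q,\partial_2Q)$ with
$(Q^3,\partial_1Q,\partial_2Q)$ is diagonal and invertible. For $t$ near $T$, the implicit
function theorem thus gives $\lambda,X,Y$ such that
\begin{equation*}
(\varepsilon,Q^3)=(\varepsilon,\partial_1Q)=(\varepsilon,\partial_2Q)=0,\qquad
\lambda+\|\varepsilon\|_{H^1}\to0\ \ \mbox{as}\ t\downarrow T.
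\end{equation*}
These parameters are $C^1$ because $\phi\in C^1_tH^{-2}$. Testing the equation
\begin{equation*}
\lambda^3\partial_t\varepsilon
=\partial_1(\mathcal L\varepsilon-3Q\varepsilon^2-\varepsilon^3)
+\big(\lambda^2\dot\lambda\Lambda+(\lambda^2\dot X-1)\partial_1
+\lambda^2\dot Y\partial_2\big)(Q+\varepsilon)
\end{equation*}
against $Q^3$ and $\nabla Q$, we get
$|\lambda^2\dot\lambda|+|\lambda^2\dot X-1|\lesssim\|\varepsilon\|_{H^1}$. Since
$M(Q+\varepsilon)=M(Q)$ and $Q$ is a critical point of $E+\frac12M$, (F3) gives
\begin{equation*}
\lambda^2E(\phi)=\frac12(\mathcal L\varepsilon,\varepsilon)
-\int\Big(Q\varepsilon^3+\frac14\varepsilon^4\Big)\gtrsim\|\varepsilon\|_{H^1}^2 .
\end{equation*}
If $E(\phi)$ were zero, then $\varepsilon$ would vanish and $\lambda$ would be constant.
So $E(\phi)>0$. We rescale to $E(\phi)=1$ and move the origin of time close to $T$.
\end{proof}

We record two consequences of~\eqref{est:decom}. The first is
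\begin{equation}\label{est:speed}
\frac9{10}\le\lambda^2\dot X\le\frac{11}{10}\quad\mbox{and}\quad
\Big|\frac{\dd}{\dd t}\log\lambda\Big|\lesssim\dot X.
\end{equation}
The second uses the decay of $Q$. If $\ell\ge\lambda^{19/20}$ and
$\Omega=\{|x_1-X|\ge\ell\}$, then
\begin{equation}\label{est:ext}
\int_\Omega(\phi^2+\phi^4)\lesssim\lambda^2\quad\mbox{and}\quad
\int_\Omega|\nabla\phi|^2\lesssim1.
\end{equation}

\subsection{Almost monotonicity of the mass and the energy}
Fix $\chi\in C^\infty(\R)$, positive on $(1,4)$ and zero elsewhere, and let
$\Psi(q)=\int_{-\infty}^q\chi^{50}$. We call a piecewise $C^1$, continuous function
$\ell(t)$ \emph{admissible} if $\ell\ge\lambda^{19/20}$ and $|\dot\ell|\le\dot X/10$. For
such a function and for either sign, set
\begin{equation*}
q=\pm\frac{x_1-X}{\ell},\quad\psi=\Psi(q),\quad
m=\pm\partial_1\psi=\frac{\chi^{50}(q)}{\ell}.
\end{equation*}
With $P=\Delta\phi+\phi^3$ and $\alpha\in\{0,1\}$, define
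\begin{align*}
\mathcal I^\pm_\alpha(t)&=\int\Big[\phi^2
+\alpha\Big(|\nabla\phi|^2-\frac12\phi^4\Big)\Big]\psi,\\
\mathcal D^\pm_\alpha(t)&=\int\Big[\lambda^{-2}\phi^2+|\nabla\phi|^2
+\alpha\big(\lambda^{-2}|\nabla\phi|^2+P^2\big)\Big]m.
\end{align*}

\begin{lemma}\label{le:mono}
For any admissible $\ell$ and any $T<t'<t''\le0$,
\begin{equation*}
\pm\big(\mathcal I^\pm_\alpha(t'')-\mathcal I^\pm_\alpha(t')\big)
+\frac14\int_{t'}^{t''}\mathcal D^\pm_\alpha\,\dd t
\le C\int_{t'}^{t''}R\dot X\,\dd t,\quad\mbox{where}\ \
R=\frac1\ell\Big(\frac\lambda\ell\Big)^{50}.
\end{equation*}
\end{lemma}

\begin{proof}
{\it Step 1. Kato's identities.} Suppose first that $\phi$ is smooth. We have
$\partial_t\psi=-\omega\partial_1\psi$ with $\omega=\dot X\pm q\dot\ell$.
By~\eqref{est:speed}, $\frac12\le\lambda^2\omega\le2$ on the support of $m$. We use
$\partial_t\phi=-\partial_1P$ and integrate by parts. For the energy density, this gives
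first
$\int\psi\,\partial_t(|\nabla\phi|^2-\frac12\phi^4)
=2\int(P\psi+\partial_1\phi\,\partial_1\psi)\partial_1P$. The results are
\begin{align*}
\pm\frac{\dd}{\dd t}\int\phi^2\psi
&=-\int\big(3(\partial_1\phi)^2+(\partial_2\phi)^2+\omega\phi^2\big)m
+\int\phi^2\Big(\frac32\phi^2m+\partial_1^2m\Big),\\
\pm\frac{\dd}{\dd t}\int\Big(|\nabla\phi|^2-\frac12\phi^4\Big)\psi
&=-\int\big(P^2+2|\nabla\partial_1\phi|^2+\omega|\nabla\phi|^2\big)m
+\frac12\int\omega\phi^4m\\
&\quad+\int(\partial_1\phi)^2\big(6\phi^2m+\partial_1^2m\big).
\end{align*}

{\it Step 2. Error terms.} Let $\eta>0$ and $g\in\{\phi,\partial_1\phi\}$. Note that
$\int_\Omega g^2\lesssim1$ by~\eqref{est:ext}, and that $m$ is supported in $\Omega$.
Young's inequality gives
$\ell^{-1}(\lambda/\ell)^2\chi^{48}(q)\le\eta m+C_\eta R$. Therefore
\begin{equation}\label{est:weight}
\lambda^2\int g^2\big(|\partial_1^2m|+|\partial_1\sqrt m|^2\big)
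\le\eta\int g^2m+C_\eta R.
\end{equation}
Next, by~\eqref{est:ext} and the Gagliardo-Nirenberg inequality,
\begin{equation*}
\int\phi^2g^2m\le\|\phi\|_{L^4(\Omega)}^2\|g\sqrt m\|_{L^4}^2
\lesssim\lambda\|g\sqrt m\|_{L^2}\|\nabla(g\sqrt m)\|_{L^2}.
\end{equation*}
Applying Young's inequality, and then~\eqref{est:weight} with a smaller $\eta$, we obtain
\begin{equation}\label{est:nonlin}
\int\phi^2g^2m\le\eta\int g^2m+C_\eta\lambda^2\int|\nabla g|^2m+C_\eta R.
\end{equation}
Add $\alpha$ times the second identity of Step 1 to the first. Fix $\eta$ small, and then
take $\sup\lambda$ small. By~\eqref{est:weight} and~\eqref{est:nonlin}, half of the
negative terms absorbs all the other terms, up to $C\lambda^{-2}R\lesssim R\dot X$.

{\it Step 3. Approximation.} In general, approximate $\phi$ on $[t',t'']$ as in (F1),
keeping the same $\lambda$, $X$ and $\ell$. Only~\eqref{est:speed} and~\eqref{est:ext} were
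used, and they hold for the approximations. For $\alpha=1$, the estimate shows that
$P\sqrt m$ stays bounded in $L^2_{t,x}$, so it converges weakly. The lemma follows by lower
semicontinuity.
\end{proof}

\subsection{The virial identity}
Fix a smooth even function $\zeta_0:\R\to[0,1]$, equal to $1$ on $[-2,2]$ and to $0$ outside
$[-3,3]$. For $A\ge1$, let $\zeta=\zeta_0(\cdot/A)$ and $a(y_2)=\int_0^{y_2}\zeta$. Define
\begin{equation*}
Kg(y)=\frac12\int_\R\operatorname{sgn}(y_1-\tau)g(\tau,y_2)\,\dd\tau,\quad
\Gamma=a\partial_2+\frac12a',\quad B=y_1+K\Gamma.
\end{equation*}
Then $\partial_1Kg=g$. On functions supported in the strip $\Pi=\{|y_1|\le3A\}$, the
operators $K$ and $\Gamma$ are antisymmetric and commute, so $B$ is symmetric. For such
functions, the Cauchy-Schwarz inequality and $|a|\le3A$ give
\begin{equation}\label{est:B}
\|Bg\|_{L^2(\Pi)}\lesssim A^2\|g\|_{H^1}.
\end{equation}
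Both $K$ and $B$ map functions that are even in $y_1$ to functions that are odd in $y_1$.
The next lemma is the truncated form of~\eqref{equ:formal}.

\begin{lemma}\label{le:virial}
Let $W=Q_{\mu,0}$, $c=\mu^{-2}$ and $p\in\R$. Let $z\in H^\infty$ be supported in $\Pi$, and
set $v=z-W$. Then
\begin{equation}\label{equ:virial}
\begin{aligned}
\Big(\Delta z+z^3-pz,\ \partial_1Bz-\frac12W\Big)
&=-3E(z)+\frac c2\big(M(Q)-M(z)\big)\\
&\quad+\int(1-a')\Big((\partial_2z)^2-\frac14z^4\Big)+\frac14\int a'''z^2\\
&\quad+\frac14\int v^3(z+W)-\frac{p-c}{2}(z,v).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Since $\partial_1Bz=z+y_1\partial_1z+\Gamma z$, integration by parts gives
\begin{align*}
(\Delta z,\partial_1Bz)&=-\frac32\int|\nabla z|^2+\int(1-a')(\partial_2z)^2
+\frac14\int a'''z^2,\\
(z^3,\partial_1Bz)&=\int z^4-\frac14\int(1-a')z^4,\qquad
(z,\partial_1Bz)=\frac12M(z).
\end{align*}
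Moreover $(\Delta z,W)=(z,cW-W^3)$. Apart from the terms containing $a$, the left-hand side
of~\eqref{equ:virial} is thus
\begin{equation*}
-3E(z)+\frac14\int\big(z^4-2z^3W+2zW^3\big)-\frac p2M(z)+\frac{p-c}{2}(z,W).
\end{equation*}
It remains to use $z^4-2z^3W+2zW^3=v^3(z+W)+W^4$ and $\int W^4=2cM(Q)$.
\end{proof}

\section{End of the proof for Theorem~\ref{thm:main}}

\subsection{Main properties of minimal mass solutions}
Let $\delta>0$ be small, with $2\delta<\lambda(0)$. Let $t_0$ be the first time at which
$\lambda=\delta$. Let $I=[t_0,t_1]$ be the largest interval starting at $t_0$, of length at
most $\delta$, on which $\delta/2\le\lambda\le2\delta$. Then $t_1<0$, and $\lambda\le2\delta$
on $(T,t_1]$. For $t=t_0+\delta^3s\in I$, set
\begin{equation*}
w(s,y)=\delta\phi(t,\delta y_1+X(t),\delta y_2),\quad
\mu=\frac\lambda\delta,\quad h=\frac Y\delta,\quad p=\delta^2\dot X.
\end{equation*}
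Then $w$ satisfies~\eqref{equ:w} on $[0,S]$, where $S=\delta^{-3}|I|\le\delta^{-2}$.
By~\eqref{est:decom},
\begin{equation}\label{est:w}
\|w-Q_{\mu,h}\|_{H^1}+|p-\mu^{-2}|\lesssim\delta,\qquad
\frac12\le\mu\le2,\qquad\mu(0)=1.
\end{equation}
By construction, either $S=\delta^{-2}$ or $\mu(S)\in\{\frac12,2\}$.

From now on we take
\begin{equation*}
A=\delta^{-\frac1{10}}\quad\mbox{and}\quad\Sigma=\{2A\le|y_1|\le3A\}.
\end{equation*}
We measure the flux through $\Sigma$ by the functions $0\le\sigma(s)\le\rho(s)$ given by
\begin{equation*}
\sigma^2=\frac1A\int_\Sigma|\nabla w|^2,\qquad
\rho^2=\frac1A\int_\Sigma\Big(w^2+|\nabla w|^2+(\Delta w+w^3)^2\Big).
\end{equation*}

\begin{proposition}[Smallness of the radiation]\label{prop:rad}
As $\delta\to0$,
\begin{equation*}
\int_0^S\rho^2\,\dd s\lesssim\delta^2,\qquad
\int_0^S\sigma^2\,\dd s=o(\delta^2),\qquad
\int_0^S\int_{|y_1|\ge2A}|\nabla w|^2\,\dd y\,\dd s=o(1).
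\end{equation*}
\end{proposition}

\begin{proof}
{\it Step 1. Choice of the weights.} For $r\ge r_0=A\delta=\delta^{9/10}$, let
\begin{equation*}
\ell(t)=r+\frac{\xi(t)}{10},\quad\mbox{where}\ \ \xi(t)=\operatorname{dist}\big(X(t),X(I)\big).
\end{equation*}
By~\eqref{est:speed}, we have $\lambda\le2\delta e^{C\xi}$ on $[t_1,0]$. Hence at each time
either $\lambda\lesssim\delta$ or $\ell\ge\frac1{10}$, and so $\ell$ is admissible. The length
of $X(I)$ is $O(\delta^{-1})$. Taking $X$ as the variable of integration, we find
\begin{equation}\label{est:R1}
\int_T^{t_1}R\dot X\,\dd t\lesssim\Big(\frac\delta r\Big)^{50}\Big(1+\frac1{\delta r}\Big)
\lesssim\delta^3.
\end{equation}
In the same way, and by dominated convergence,
\begin{equation}\label{est:R2}
\int_{t_1}^0R\dot X\,\dd t\lesssim\delta^5
+\int_1^\infty\min\big(1,\delta e^{C\xi}\big)^{50}\,\frac{\dd\xi}{\xi^{51}}=o(1).
\end{equation}
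For $t\in I$, we have $m\gtrsim1/r$ in the region $2r\le\pm(x_1-X)\le3r$.

\smallskip
{\it Step 2. Bound on $\rho$.} Take $r=r_0$. By~\eqref{est:ext}, we have
$|\mathcal I_0^\pm|\lesssim\delta^2$ and $|\mathcal I_1^\pm|\lesssim1$ on $I$. We change
variables and apply Lemma~\ref{le:mono} on $I$, together with~\eqref{est:R1}:
\begin{equation*}
\int_0^S\rho^2\,\dd s\lesssim\sum_\pm\int_I\big(\mathcal D_0^\pm+\delta^2\mathcal D_1^\pm\big)\dd t
\lesssim\delta^2.
\end{equation*}

{\it Step 3. Behind the soliton.} Take $r=r_0$ again. Since
$\lambda(0)\le2\delta e^{C\xi(0)}$, we have $\ell(0)\to\infty$ as $\delta\to0$. The fixed
function $\phi(0)$ belongs to $H^1$, so $\mathcal I_1^-(0)=o(1)$. For $t\in I$,
Lemma~\ref{le:mono} on $[t,0]$ and \eqref{est:R1}--\eqref{est:R2} give
\begin{equation*}
\mathcal I_1^-(t)+\frac14\int_t^0\mathcal D_1^-\le o(1).
\end{equation*}
The quartic term in $\mathcal I_1^-(t)$ is $O(\delta^2)$ by~\eqref{est:ext}. In terms of $w$,
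we have proved
\begin{equation*}
\sup_{[0,S]}\int_{y_1\le-2A}|\nabla w|^2
+\frac1A\int_0^S\int_{-3A\le y_1\le-2A}|\nabla w|^2=o(\delta^2).
\end{equation*}

{\it Step 4. Ahead of the soliton.} For any $r\ge r_0$, we have
$0\le\mathcal I_0^+(t)\lesssim\lambda^2(t)\to0$ as $t\downarrow T$. Apply
Lemma~\ref{le:mono} on $[t,t_1]$ and let $t\downarrow T$. By~\eqref{est:R1},
\begin{equation*}
\int_I\int_{2r\le x_1-X\le3r}|\nabla\phi|^2
\lesssim\Big(r+\frac1\delta\Big)\Big(\frac\delta r\Big)^{50}.
\end{equation*}
The sum of the right-hand side over $r=(3/2)^jr_0$, $j\ge0$, is $O(\delta^4)$. In terms of $w$,
this says
\begin{equation*}
\int_0^S\int_{y_1\ge2A}|\nabla w|^2\lesssim\delta^3.
\end{equation*}
Since $S\le\delta^{-2}$, Steps 3 and 4 give the last two estimates of the proposition.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
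Below, $\zeta$ stands for $\zeta(y_1)$. Set $z=\zeta w$ and $U=\Delta w+w^3-pw$.
By~\eqref{equ:w},
\begin{equation}\label{equ:z}
\partial_sz=-\partial_1(\zeta U)+\zeta'U,\qquad\|\zeta'U\|_{L^2}\lesssim A^{-\frac12}\rho.
\end{equation}

{\it Step 1. Slow motion of the parameters.} Let $G=\int Q\,\dd y_1$ and
$G_{\mu,h}=G((\cdot-h)/\mu)$. Integrating~\eqref{equ:z} in $y_1$ and using~\eqref{est:w}, we get
\begin{equation*}
\Big\|\partial_s\int z\,\dd y_1\Big\|_{L^2(\R)}\lesssim\rho,\qquad
\Big\|\int z\,\dd y_1-G_{\mu,h}\Big\|_{L^2(\R)}\lesssim A^{\frac12}\delta.
\end{equation*}
The map $(\mu,h)\mapsto G_{\mu,h}\in L^2(\R)$ is injective. It is an immersion, because $G'$ and
$y_2G'$ are linearly independent. Moreover $(G_{\mu,h},G_{\mu',h'})\to0$ as $|h-h'|\to\infty$.
By translation invariance and compactness, it follows that
\begin{equation*}
\|G_{\mu,h}-G_{\mu',h'}\|_{L^2}\gtrsim\min\big(1,|\mu-\mu'|+|h-h'|\big),\quad
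\mbox{for}\ \mu,\mu'\in[\tfrac12,2].
\end{equation*}
Thus, for $0\le s'\le s\le S$,
\begin{equation}\label{est:slow}
\min\big(1,|\mu(s)-\mu(s')|+|h(s)-h(s')|\big)\lesssim A^{\frac12}\delta+\int_{s'}^s\rho.
\end{equation}
Proposition~\ref{prop:rad} gives $\int_0^S\rho\lesssim\delta\sqrt S$. If $S<\delta^{-2}$, then
$|\mu(S)-\mu(0)|\ge\frac12$, and \eqref{est:slow} forces $\delta\sqrt S\gtrsim1$. In all cases,
\begin{equation}\label{est:S}
1\lesssim\delta^2S\le1\quad\mbox{and}\quad\int_0^S\rho\lesssim1.
\end{equation}

Let $\beta=A^3\delta=\delta^{7/10}$, so that $\beta^3=o(\delta^2)$. We split $[0,S]$ into
$O(1/\beta)$ intervals $J$ with $\int_J\rho\le\beta$. In Steps 2--4 we work on one of them, and
all estimates are uniform in $J$. Let $s_0$ be its left endpoint. After a translation in $y_2$,
we may assume that $h(s_0)=0$. Put $W=Q_{\mu(s_0),0}$, $c=\mu(s_0)^{-2}$ and $v=z-W$.
By~\eqref{est:w}, \eqref{est:slow} and the decay of $Q$, we have on $J$
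\begin{equation}\label{est:J}
\begin{aligned}
\|w-W\|_{H^1}+\|v\|_{H^1}+|p-c|&\lesssim\beta,\\
\|w\|_{H^1(|y|\ge A)}+\|w\|_{L^4(|y|\ge A)}+\|w\|_{L^6(|y|\ge A)}&\lesssim\delta.
\end{aligned}
\end{equation}

{\it Step 2. The virial functional.} Define
\begin{equation*}
\mathcal V(s)=\frac12(z,Bz-KW).
\end{equation*}
Write $z=z_0+z_1$ with $z_0=\zeta Q_{\mu,h}$, so that $\|z_1\|_{H^1}\lesssim\delta$. The function
$z_0$ is even in $y_1$, while $Bz_0$ and $KW$ are odd. Hence
$2\mathcal V=(z_1,2Bz_0+Bz_1-KW)$, and~\eqref{est:B} gives
\begin{equation}\label{est:V}
|\mathcal V|\lesssim A^2\delta.
\end{equation}
Next, $\zeta U=\Delta z+z^3-pz-f$, where $f=2\zeta'\partial_1w+\zeta''w+(\zeta^3-\zeta)w^3$.
By~\eqref{equ:z} and the symmetry of $B$,
\begin{equation}\label{equ:dV}
\frac{\dd\mathcal V}{\dd s}=\mathcal G-\Big(f,\partial_1Bz-\frac12W\Big)
+\Big(\zeta'U,Bz-\frac12KW\Big),
\end{equation}
where $\mathcal G$ is the right-hand side of~\eqref{equ:virial}. This computation is valid for
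smooth solutions. Its integrated form passes to the limit under the approximation in the proof of
Lemma~\ref{le:mono}. Indeed, $\zeta'U$ converges weakly in $L^2_{s,y}$, the function $Bz$ converges
in $C_sL^2(\Pi)$, and all other terms are continuous functions of $w\in H^1$.

\smallskip
{\it Step 3. The main term.} Let $\vartheta:\R^2\to[0,1]$ be smooth, with $\vartheta=1$ for
$|y|\le A$ and $|\nabla\vartheta|\lesssim1/A$. By the second line of~\eqref{est:J},
\begin{equation}\label{est:cut}
E(\vartheta w)=\delta^2-\frac12\int(1-\vartheta^2)|\nabla w|^2+o(\delta^2).
\end{equation}
The choice $\vartheta=\zeta(y_1)$ gives
\begin{equation*}
-3E(z)\le-3\delta^2+\frac32\int_{|y_1|\ge2A}|\nabla w|^2+o(\delta^2).
\end{equation*}
Now choose $\vartheta=\zeta(2|y|)$. We have $\|\nabla(\vartheta w)\|_{L^2}^2=cM(Q)+o(1)$ and
$M(Q)-M(\vartheta w)=\int(1-\vartheta^2)w^2=O(\delta^2)$. So~\eqref{est:GN} yields
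$E(\vartheta w)\ge\frac c2\int(1-\vartheta^2)w^2+o(\delta^2)$. Comparing with~\eqref{est:cut},
we obtain
\begin{equation*}
\frac c2\big(M(Q)-M(z)\big)+\int(1-a')(\partial_2z)^2
\le\int_{|y|\ge2A}\big(cw^2+|\nabla w|^2\big)\le2\delta^2+o(\delta^2).
\end{equation*}
In $\mathcal G$, the term $-\frac14\int(1-a')z^4$ is nonpositive, and
$\int a'''z^2=O(A^{-2}\delta^2)$. The last two terms of~\eqref{equ:virial} are $O(\beta^3)$,
because $2(z,v)=M(v)+M(z)-M(Q)=O(\beta^2)$. Altogether,
\begin{equation}\label{est:G}
\mathcal G\le-\delta^2+o(\delta^2)+\frac32\int_{|y_1|\ge2A}|\nabla w|^2.
\end{equation}

{\it Step 4. The flux terms.} The function $f$ is supported in $\Sigma$. By~\eqref{est:J}, we have
$\|f\|_{L^2}\lesssim\rho+\delta^3$ and $\|\partial_1Bz-\frac12W\|_{L^2(\Sigma)}\lesssim A\delta$.
The second term in~\eqref{equ:dV} is therefore $O(A\delta\rho+A\delta^4)$.

For the third term, we write
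\begin{equation*}
Bz-\frac12KW=B\big(\zeta(w-W)\big)+Z,\qquad Z=B(\zeta W)-\frac12KW.
\end{equation*}
By \eqref{est:B}, \eqref{equ:z} and~\eqref{est:J}, the first piece contributes
$O(A^2\beta\rho)=O(\delta^{1/2}\rho)$. Since $|a|\le|y_2|$ and the derivatives of $W$ are
$O(e^{-|y|/2})$, we have $|Z|+|\nabla Z|\lesssim e^{-|y_2|/4}$, uniformly in $A$. Thus
$\|\zeta'Z\|_{H^1}\lesssim A^{-1/2}$, and an integration by parts gives
\begin{equation*}
|(\Delta w+w^3,\zeta'Z)|\lesssim\sigma+\delta^3.
\end{equation*}
Finally, we apply the inequality $\|g\|_{L^\infty(\R)}^2\le\|g\|_{L^2}\|g'\|_{L^2}$ in the variable
$y_2$, and then H\"older's inequality in $y_1$:
\begin{equation*}
|(pw,\zeta'Z)|\lesssim\frac1A\int_{2A\le|y_1|\le3A}\sup_{y_2}|w|\,\dd y_1
\lesssim A^{-\frac12}\|w\|_{L^2(\Sigma)}^{\frac12}\|\partial_2w\|_{L^2(\Sigma)}^{\frac12}
\le\sqrt{\rho\sigma}.
\end{equation*}
Since $\sigma\le\sqrt{\rho\sigma}$, these bounds and~\eqref{est:G} show that, on $J$,
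\begin{equation}\label{est:dV}
\frac{\dd\mathcal V}{\dd s}\le-\frac{\delta^2}{2}
+C\Big(\int_{|y_1|\ge2A}|\nabla w|^2+\delta^{\frac12}\rho+\sqrt{\rho\sigma}\Big).
\end{equation}

{\it Step 5. Conclusion.} Integrate~\eqref{est:dV} over $J$, use~\eqref{est:V} at both endpoints,
and sum over the $O(1/\beta)$ intervals. By H\"older's inequality and $S\le\delta^{-2}$,
\begin{equation*}
\delta^2S\lesssim\frac{A^2\delta}{\beta}+\int_0^S\int_{|y_1|\ge2A}|\nabla w|^2
+\delta^{\frac12}\int_0^S\rho
+\frac1\delta\Big(\int_0^S\rho^2\Big)^{\frac14}\Big(\int_0^S\sigma^2\Big)^{\frac14}.
\end{equation*}
The first term on the right equals $1/A$. The other three are $o(1)$ by Proposition~\ref{prop:rad}
and~\eqref{est:S}. So $\delta^2S\to0$ as $\delta\to0$, which contradicts~\eqref{est:S}.
\end{proof}

\end{document}
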